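# All algebraic differential constraints for the Kaup–Broer hierarchy as reductions of the 1D Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all autonomous algebraic differential constraints compatible with the Kaup–Broer hierarchy, with no restriction on their order. Each is a reduction of the 1D Toda lattice. Those with functional freedom are exactly the semi-infinite truncations, and for this conclusion compatibility with the Kaup–Broer system alone suffices. The others are parametrized by algebraic families of hyperelliptic curves, possibly singular or reducible. As an application we prove three conjectures of Svinin.

## 1. Introduction

Our purpose is to find every algebraic differential constraint compatible with the hierarchy of the Kaup–Broer system

$$
S_t=-S_{xx}+2SS_x+2R_x,\qquad R_t=R_{xx}+2(RS)_x,\qquad t=t_2. \tag{1}
$$

Svinin [1] considered a sequence of reductions of the Toda lattice, labelled by $n\ge1$. For $n=1$ he obtained the equations

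$$
S_x=R+\frac SR,\qquad R_{xx}=\frac{R_x^2}{R}-\frac{R_x}{R}-2R^2-2S. \tag{2}
$$

He checked that they are compatible with the flows $t_2$ and $t_3$ and select travelling waves. He conjectured that (2) is compatible with every flow, that the $l$th flow reduces to $K_l\partial_x$ with $K_l$ a polynomial in two first integrals, and that the reduced systems are Liouville integrable for all $n$.

Many other constraints are known. Stationary equations give finite-gap solutions [2, 3], and truncated lattices give solutions with functional freedom [4]. For the gauge-equivalent AKNS hierarchy, Adler and Habibullin [5] determined low-order constraints compatible with odd flows and generated more by Bäcklund transformations. Li and Li [6] constructed a series of linearizable one-field reductions. Broad classes of constraints compatible with whole hierarchies are due to Martínez Alonso and Shabat [7], Svinin [8] and, most recently, Mikhailov [9]. In the converse direction, Mulase [10] characterized the finite-dimensional orbits of the KP flows in terms of algebraic curves.

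These works construct constraints, classify them within an ansatz, or describe single orbits. To our knowledge no complete list has been given. We show that the list consists of three series, corresponding to semi-infinite, finite and doubly infinite Toda lattices (Theorem 3). The main new step is Theorem 1: a constraint compatible with (1) either has finite dimension or forces the Toda lattice to terminate.

Section 2 fixes notation and relates the lattice to a Riccati equation. In section 3 we classify the constraints of infinite and of finite dimension, and then prove the conjectures of [1]. Section 4 discusses the hypotheses.

## 2. Preliminaries

Let $\mathcal A=\mathbb C[S,R,S_x,R_x,\dots]$. We use Laurent series in $z^{-1}$, and write $(\cdot)_+$ for the polynomial part and $(\cdot)_-$ for the rest. Derivations act on the coefficients, so they never raise the degree in $z$. Put $\sigma=\mathrm{diag}(1,-1)$ and

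$$
U=\begin{pmatrix}\frac12(z-S)&-R\\1&-\frac12(z-S)\end{pmatrix},\qquad
G=\begin{pmatrix}h&-v\\u&-h\end{pmatrix}.
$$

The equation $G_x=[U,G]$ reads

$$
h_x=v-Ru,\qquad u_x=2h-(z-S)u,\qquad v_x=(z-S)v-2Rh. \tag{3}
$$

We recall the standard construction of the AKNS flows [11, 12], written in this gauge. System (3) has a solution over $\mathcal A$ with $h^2-uv=\frac14$, $h=\frac12+O(z^{-1})$ and $u,v=O(z^{-1})$. These conditions determine the coefficients recursively, so the solution is unique over any differential field containing $S$ and $R$. It has the form

$$
u=z^{-1}+\sum_{k\ge1}u_kz^{-k-1},\qquad h=\tfrac12+\sum_{k\ge1}h_kz^{-k-1},\qquad v=Rz^{-1}+\dots, \tag{4}
$$

with $u_1=S$ and $h_1=R$. The algebra generated by the coefficients of $G$ is closed under $\partial_x$ by (3), and therefore equals $\mathcal A$.

The Kaup–Broer hierarchy consists of the derivations $\partial_k$ that commute with $\partial_x$ and satisfy

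$$
\partial_kS=u_{k,x},\qquad \partial_kR=h_{k,x}. \tag{5}
$$

Here $\partial_1=\partial_x$, and $\partial_2$ is the flow (1). With $V_k=(z^kG)_+-\frac12u_k\sigma$ one has $V_1=U$ and

$$
[\partial_k,\partial_l]=0,\qquad \partial_kG=[V_k,G],\qquad \partial_lV_k-\partial_kV_l=[V_l,V_k]. \tag{6}
$$

By a *constraint* we mean a prime ideal $I\subset\mathcal A$ with $\partial_xI\subset I$. It is *compatible* with $\partial_k$ if $\partial_kI\subset I$. Primality loses nothing: the radical of a differential ideal is the intersection of finitely many minimal primes, and a derivation that preserves the ideal preserves each of them [13].

We write $\mathcal K$ for the fraction field of $\mathcal A/I$ and $\dim I$ for its transcendence degree over $\mathbb C$. This is the number of free constants in the general solution. Any pair $(S,R)$ in a differential field defines a constraint, namely the ideal of all differential polynomials vanishing on it. Rational systems such as (2) are included in this way.

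The Toda lattice is

$$
b_{i,x}=a_{i+1}-a_i,\qquad a_{i,x}=a_i(b_i-b_{i-1}),\qquad b_0=S,\quad a_1=R. \tag{7}
$$

The shift $(b_0,a_1)\mapsto(b_1,a_2)$ and its inverse, where defined, take solutions of (5) to solutions of (5) [1, 4]. Given a constraint, (7) determines elements $a_0,b_{-1},a_{-1},\dots$ and $b_1,a_2,b_2,\dots$ of $\mathcal K$. In each direction the recursion continues until it meets an element $a_k=0$. We then say that the lattice *breaks at $k$*.

To detect a break, consider

$$
m_+=\frac{h+\frac12}{u}=z+O(1),\qquad m_-=\frac{h-\frac12}{u}=Rz^{-1}+O(z^{-2}).
$$

Both are roots of $um^2-2hm+v=0$. By (3) they satisfy

$$
m_x=(z-S)m-R-m^2. \tag{8}
$$

**Lemma 1.** *(a) The only solutions of (8) in $\mathcal K((z^{-1}))$ are $m_+$ and $m_-$.*

*(b) The series $m_+$ is rational in $z$ if and only if the lattice breaks at some $k\le0$, and then its denominator has degree $-k$. The series $m_-$ is rational if and only if the lattice breaks at some $k\ge1$, and then its denominator has degree $k-1$.*

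*Proof.* (a) The difference $\delta$ of two distinct solutions $m,\tilde m$ satisfies $\delta_x=(z-S-m-\tilde m)\delta$. Hence $m+\tilde m=z+O(1)$. A third solution would give $m_+-m_-=O(1)$, which is false.

(b) Let $m^{(i)}_\pm$ be the series attached to the pair $(b_i,a_{i+1})$. For $m=m^{(i)}_\pm$, the series $w=z-b_i-m$ satisfies $w_x+mw=a_i$. For the upper sign this forces $w=0$ if $a_i=0$, and $w=a_iz^{-1}+\dots$ otherwise.

If $a_i\ne0$, then by (7) the series $a_i/w$ solves (8) for the pair $(b_{i-1},a_i)$. Part (a) now gives

$$
m^{(i)}_\pm=z-b_i-\frac{a_i}{m^{(i-1)}_\pm}. \tag{9}
$$

Also $m_-^{(i-1)}=0$ exactly when $a_i=0$. Thus

$$
m_+=z-b_0-\cfrac{a_0}{z-b_{-1}-\cfrac{a_{-1}}{z-b_{-2}-\cdots}},\qquad
m_-=\cfrac{a_1}{z-b_1-\cfrac{a_2}{z-b_2-\cdots}}.
$$

These are the expansions produced by Euclid's algorithm, with all partial quotients of degree one. Such an expansion terminates exactly for rational functions, and each level adds one to the degree of the denominator. ∎

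## 3. Truncated lattices, hyperelliptic curves and the complete list of differential constraints

### 3.1. Constraints of infinite dimension

Let $\beta$ be a differential indeterminate. For $k\le0$, put $a_k=0$, $b_k=\beta$ and run (7) upwards. For $k\ge1$, put $a_k=0$, $b_{k-1}=\beta$ and run it downwards. The successive elements have orders $1,2,3,\dots$ in $\beta$, so no other $a_i$ vanishes.

Let $I_k$ be the constraint defined by the resulting pair $(b_0,a_1)$. The steps are reversible, so its field is $\mathbb C(\beta,\beta_x,\dots)$. For example,

$$
I_0:\ R=S_x,\qquad I_1:\ R=0,\qquad I_2:\ R+S_x+(\ln R)_{xx}=0 .
$$

Each $I_k$ is compatible with all flows. If $R=0$, then $m_-=0$, so $h=\frac12$ and $\partial_lR=0$. If $R=S_x$, then $m_+=z-S$, so $u_x=h-\frac12$ by (3) and $\partial_l(R-S_x)=0$. The other cases follow by applying the shift. On $I_k$, system (1) becomes a Burgers equation $\beta_t=\pm\beta_{xx}+2\beta\beta_x$.

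**Theorem 1.** *Let $I\ne0$ be a constraint compatible with the Kaup–Broer system (1). If $\dim I=\infty$, then $I=I_k$ for exactly one $k\in\mathbb Z$.*

*Proof.* It suffices to show that the lattice breaks at some $k$. Indeed, $\beta=b_k$ (for $k\le0$) or $\beta=b_{k-1}$ (for $k\ge1$) then generates $\mathcal K$ as a differential field. Since $\dim I=\infty$, it satisfies no algebraic differential equation, and so $I=I_k$. The index is unique because the lattice of $I_k$ breaks only at $k$. We may therefore assume $R\ne0$ in $\mathcal K$.

*Step 1: the linearized constraint is a single equation.* Let $\Omega$ be the $\mathcal K$-vector space with basis $dS,dR,dS_x,dR_x,\dots$. The derivations $\delta=\partial_x,\partial_t$ act on it by

$$
\delta(\alpha\,dF)=\delta(\alpha)\,dF+\alpha\,d(\delta F).
$$

This makes $\Omega$ a free module with basis $dS,dR$ over the ring of differential operators $\mathcal D=\mathcal K[\partial_x]$.

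Let $N$ be the $\mathcal K$-span of all $dF$ with $F\in I$. It is stable under both derivations. The quotient $\Omega/N$ is the space of Kähler differentials of $\mathcal K/\mathbb C$, so it has infinite dimension. Moreover $N\ne0$, because a non-zero $F\in I$ of least total degree has a partial derivative outside $I$.

By Euclid's algorithm in $\mathcal D$, the submodule $N$ has a triangular basis of one or two elements. Two elements would make $\Omega/N$ finite-dimensional. Hence

$$
N=\mathcal D\omega,\qquad \omega=Q_1\,dS+Q_2\,dR\ne0,\qquad \partial_t\omega=X\omega, \tag{10}
$$

for some $Q_1,Q_2,X\in\mathcal D$.

*Step 2: two solutions of the linearized system.* We use formal versions of the squared eigenfunctions of [11]. The equation $G_t=[V_2,G]$ gives

$$
u_t=(z+S)u_x-S_xu,\qquad h_t=(z+S)h_x-R_xu. \tag{11}
$$

Hence $m_t=((z+S)m-R)_x$ for $m=m_\pm$. Introduce a symbol $\theta=\theta_\pm$, and extend both derivations to $\mathcal K((z^{-1}))\theta$ by

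$$
\theta_x=(2m-z+S)\theta,\qquad \theta_t=(z+S)\theta_x-S_x\theta .
$$

The extensions commute, by (1) and the formula for $m_t$. That formula and (8) also show that the triple $(u,h,v)=(\theta,m\theta,m^2\theta)$ solves the linear equations (3) and (11).

Every solution of (3) satisfies

$$
u_{xx}=2h_x+S_xu-(z-S)u_x,\qquad h_{xx}=(z-S)h_x-2Ru_x-R_xu.
$$

So (11) can be rewritten as

$$
u_t=-u_{xx}+2Su_x+2h_x,\qquad h_t=h_{xx}+2Sh_x+2Ru_x .
$$

Differentiating in $x$, we see that $(u_x,h_x)$ solves the linearization of (1). Consequently the $\mathcal D$-linear map $dS\mapsto\theta_x$, $dR\mapsto(m\theta)_x$ commutes with $\partial_t$. By (10), the images of $\omega$,

$$
\phi_\pm=Q_1\partial_x(\theta_\pm)+Q_2\partial_x(m_\pm\theta_\pm),
$$

satisfy $\partial_t\phi_\pm=X\phi_\pm$ with the same operator $X$.

*Step 3: exactly one of $\phi_\pm$ vanishes.* On a non-zero multiple of $\theta_\pm$, the derivation $\partial_x$ multiplies the leading term by $\pm z$, and $\partial_t$ multiplies it by $\pm z^2$. Thus $\phi_+\ne0$ forces $X=\partial_x^2+\dots$, while $\phi_-\ne0$ forces $X=-\partial_x^2+\dots$. At least one of them is therefore zero.

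On the other hand, $\deg m_\pm=\pm1$ because $R\neq0$. The equality $\phi_\pm=0$ thus requires $Q_1\ne0$, $Q_2\ne0$ and $\operatorname{ord}Q_1=\operatorname{ord}Q_2\pm1$. This cannot hold for both signs.

*Step 4: rationality.* By (3) we have $\phi_\pm=\Phi(m_\pm)\theta_\pm$, where $\Phi$ is a polynomial of degree at most two over $\mathcal K[z]$, the same for both signs. By Step 3, exactly one of $m_\pm$ is a root of $\Phi$. Call it $m$.

Suppose that $m\notin\mathcal K(z)$. Then $\Phi$ is an irreducible quadratic over $\mathcal K(z)$, and its second root $m'\ne m$ lies in $\mathcal K(z,m)\subset\mathcal K((z^{-1}))$. A derivation extends uniquely to an algebraic extension, so the conjugation $m\mapsto m'$ commutes with $\partial_x$. Hence $m'$ also solves (8). By Lemma 1(a) both of $m_\pm$ are roots of $\Phi$, a contradiction.

So $m$ is rational, and the lattice breaks by Lemma 1(b). ∎

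**Remark 1.** The conclusion resembles the termination of the Laplace sequence for Darboux integrable hyperbolic equations [14].

### 3.2. Constraints of finite dimension

We use the polynomial matrices of Jacobi and Mumford [15, 16]. For $g\ge0$, let $\mathcal M_g$ be the set of matrices

$$
M=\begin{pmatrix}A/2&-C\\B&-A/2\end{pmatrix},\qquad f:=-4\det M=A^2-4BC, \tag{12}
$$

where $A$ and $B$ are monic polynomials in $z$ of degrees $g+1$ and $g$, and $C$ is a polynomial of degree at most $g$. We write $\sqrt f=z^{g+1}+\dots$ for the formal square root and put $\Delta=(\sqrt f)_+$.

Let $Z$ be an irreducible closed subvariety of the affine space of monic polynomials of degree $2g+2$. Let $f\in\mathbb C(Z)[z]$ be its generic point. We call $Z$ *split* if $f=\Delta^2$, that is, if $Z$ consists of squares. Take $z_1,\dots,z_g$ algebraically independent over $\mathbb C(Z)$, and choose $y_r$ with $y_r^2=f(z_r)$ as follows.

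- If $Z$ is not split, the elements $f(z_r)$ are independent modulo squares. All choices of signs are then conjugate, and we take any one.
- If $Z$ is split, fix $j\in\{0,\dots,g\}$. Put $y_r=\Delta(z_r)$ for $r\le j$ and $y_r=-\Delta(z_r)$ for $r>j$.

Over $\mathcal E=\mathbb C(Z)(z_1,y_1,\dots,z_g,y_g)$ there is exactly one $M\in\mathcal M_g$ with this $f$, with $B=\prod(z-z_r)$, and with $A(z_r)=y_r$. Indeed, the condition $\deg(A^2-f)\le2g$ fixes the top two coefficients of $A$, interpolation fixes the rest, and $C=(A^2-f)/(4B)$. The polynomials $A$ and $B$ are coprime because $y_r\neq0$. Define $S,R\in\mathcal E$ by

$$
A/B=z-S+O(z^{-1}),\qquad C/B=R+O(z^{-1}). \tag{13}
$$

**Lemma 2.** *There is a derivation $\partial_x$ of $\mathcal E$ over $\mathbb C(Z)$ for which $M=\sqrt f\,G$. The constraint defined by (13) is compatible with all flows and has dimension $g+\dim Z$. It determines $g$, $Z$ and, in the split case, $j$.*

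We denote this constraint by $J(Z)$, or by $J(Z,j)$ in the split case.

*Proof.* The matrix $\tilde G=M/\sqrt f$ has determinant $-\frac14$. By (13) its entries have the form (4), with $\tilde u_1=S$. Put $\tilde V_k=(z^k\tilde G)_+-\frac12\tilde u_k\sigma$, so that $\tilde V_1=U$. The polynomial matrix $Y=[\tilde V_k,M]$ can also be written as

$$
Y=-\left[(z^k\tilde G)_-+\tfrac12\tilde u_k\sigma,\;M\right].
$$

This shows that $\deg Y_{11}<g$. It also shows that $\deg Y_{21}<g$, since the two terms $\pm\tilde u_kz^g$ cancel.

The non-leading coefficients of $B$ form a transcendence basis of $\mathcal E$ over $\mathbb C(Z)$. Hence there is a unique derivation $D_k$ over $\mathbb C(Z)$ with $D_kB=Y_{21}$. The traceless matrix $W=D_kM-Y$ has $W_{21}=0$ and $\deg W_{11}<g$. Since $D_kf=0$,

$$
0=\operatorname{tr}(MW)=AW_{11}+BW_{12}.
$$

So $B$ divides $W_{11}$, and therefore $W=0$. We have proved that $D_k\tilde G=[\tilde V_k,\tilde G]$.

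Take $\partial_x=D_1$. Uniqueness of $G$ gives $\tilde G=G$, and hence $D_kG=[V_k,G]$. The coefficients of $G$ generate $\mathcal A$, so the homomorphism $\mathcal A\to\mathcal E$ intertwines $\partial_k$ with $D_k$. Its kernel is therefore compatible with all flows.

Finally, $A/B=2h/u$ lies in $\mathcal K((z^{-1}))$. Euclid's algorithm recovers the coprime monic polynomials $A,B$ from it and shows that they lie in $\mathcal K[z]$. So does $C=Bv/u$. Thus $\mathcal E$ is algebraic over $\mathcal K$, which gives the dimension. The constraint determines $M$, hence $g$, $Z$ and $j=\deg\gcd(B,A-\Delta)$. ∎

The next lemma lets us recognize these constraints.

**Lemma 3.** *Let $I$ be a constraint, and let $M\in\mathcal M_g$ have coefficients in $\mathcal K$ and satisfy $M_x=[U,M]$. Let $\mathcal F\subset\mathcal K$ be the field generated over $\mathbb C$ by the coefficients of $f$. Then $\operatorname{trdeg}(\mathcal K/\mathcal F)\le g$. If equality holds, then $I$ is $J(Z)$ or $J(Z,j)$, where $Z$ is the variety with generic point $f$.*

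*Proof.* We have $f_x=0$, so $M/\sqrt f=G$ by uniqueness. The roots of $f$ are constants of the algebraic closure of $\mathcal K$.

Let $\gamma$ be the monic greatest common divisor of $A,B,C$. Its roots are roots of $f$, so its coefficients are constant and algebraic over $\mathcal F$. The matrix $\hat M=M/\gamma$ belongs to $\mathcal M_{g-\deg\gamma}$ and satisfies the same equation. Its coefficients generate $\mathcal K$, since they determine $G$.

The polynomials $\hat B$ and $\hat f$ are coprime. At a common root $z_0$, which is a constant, we would have $\hat A(z_0)=0$. The equation $\hat A_x=2(\hat C-R\hat B)$ would then give $\hat C(z_0)=0$, contrary to the choice of $\gamma$.

It follows that $\hat f$ has only finitely many square roots modulo $\hat B$. One of them is $\hat A$, whose top two coefficients are fixed by $\hat f$. Hence $\mathcal K$ is algebraic over the field generated by $\mathcal F$ and the coefficients of $\hat B$, and

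$$
\operatorname{trdeg}(\mathcal K/\mathcal F)\le g-\deg\gamma .
$$

If the left side equals $g$, then $\gamma=1$ and the roots $z_r$ of $B$ are algebraically independent over $\mathcal F\cong\mathbb C(Z)$. Put $y_r=A(z_r)$. Up to an isomorphism of fields, $M$ is the matrix of Lemma 2. Since $G=M/\sqrt f$ determines the homomorphism $\mathcal A\to\mathcal K$, the two constraints coincide. ∎

**Theorem 2.** *A constraint of finite dimension $d$ that is compatible with $\partial_1,\dots,\partial_{d+1}$ is one of $J(Z)$, $J(Z,j)$. In particular, it is compatible with all flows.*

*Proof.* As in the theory of stationary flows [2, 10], we start from a linear relation. The derivations of $\mathcal K/\mathbb C$ form a $\mathcal K$-space of dimension $d$. So for some $g\le d$ the derivations $\partial_1,\dots,\partial_g$ are independent, while

$$
\sum_{k=1}^{g+1}c_k\partial_k=0,\qquad c_k\in\mathcal K,\quad c_{g+1}=1 .
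$$

Commuting this relation with $\partial_l$, $l\le g+1$, gives $\partial_lc_k=0$. Put $M=\sum c_kV_k$. By (6),

$$
[M,G]=0,\qquad \partial_lM=[V_l,M]\quad(l\le g+1).
$$

A traceless matrix commuting with $G$ has the form $\rho G$ with $\rho$ a scalar series. Since $M_{21}$ is monic of degree $g$, we have $\rho=z^{g+1}+\dots$. By (4), $M\in\mathcal M_g$.

Moreover $\partial_lf=0$. Thus $\partial_1,\dots,\partial_g$ are independent derivations of $\mathcal K/\mathcal F$, and $\operatorname{trdeg}(\mathcal K/\mathcal F)\ge g$. Lemma 3 completes the proof. ∎

To describe the corresponding lattices, we write (7) in the form

$$
\ell_{i,x}=U_i\ell_i-\ell_iU_{i-1},\qquad
\ell_i=\begin{pmatrix}z-b_i&-a_i\\1&0\end{pmatrix},\quad
U_i=\begin{pmatrix}z&-a_{i+1}\\1&b_i\end{pmatrix}. \tag{14}
$$

The matrix $U_0$ differs from $U$ by a scalar.

**Theorem 3.** *The following is a list, without repetitions, of all non-zero constraints compatible with the Kaup–Broer hierarchy.*

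1. *$I_k$, $k\in\mathbb Z$. The lattice is semi-infinite and breaks at $k$.*
2. *$J(Z,j)$, with $g\ge0$, $Z$ split and $0\le j\le g$. The lattice breaks at $-j$ and at $g-j+1$, so it is an open Toda chain with $g+1$ sites.*
3. *$J(Z)$, with $g\ge0$ and $Z$ not split. The lattice is doubly infinite, and every pair $(b_i,a_{i+1})$ defines the same constraint $J(Z)$.*

*In cases 2 and 3, the coefficients of $f$ are first integrals of all flows, and*

$$
\partial_l=\sum_{k=1}^gK_{lk}\partial_k,\qquad
\sum_{l\ge1}K_{lk}z^{-l-1}=\frac{(z^{-k-1}\sqrt f)_+}{\sqrt f}. \tag{15}
$$

*Proof.* The list follows from Theorems 1 and 2 and Lemma 2. In cases 2 and 3 we have $m_\pm=(A\pm\sqrt f)/(2B)$. In case 2 these are rational, with denominators of degrees $j$ and $g-j$. In case 3 they are irrational. Lemma 1 gives the statements about breaks.

In case 3, put $\bar M=\ell_1M\ell_1^{-1}$. This matrix is polynomial, has the same $f$, and satisfies $\bar M_x=[U_1,\bar M]$ by (14). Its entries obey

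$$
\bar B=C/R,\qquad \bar A=2(z-b_1)C/R-A,\qquad \bar A_x=2(\bar C-a_2\bar B),
$$

so $\bar M\in\mathcal M_g$. The pair $(b_1,a_2)$ generates the same differential field $\mathcal K$, and by Lemma 3 it defines $J(Z)$. The shift is therefore an automorphism of $\mathcal K$. Its powers give the statement for all $i$.

The equality $\partial_lf=0$ is part of the construction in Lemma 2. Let $\Xi=\sqrt f\,\sum_{l\ge1}z^{-l-1}\partial_l$. By (4) and (5), $\Xi S=B_x$ and $\Xi R=\frac12A_x$ are polynomials in $z$. The coefficients of $\Xi_-$ are thus derivations that commute with $\partial_x$ and annihilate $S$ and $R$. Hence they vanish, and $\Xi=\sum_{k=1}^g(z^{-k-1}\sqrt f)_+\partial_k$. This is (15). ∎

### 3.3. Svinin's reductions and their Liouville integrability

The reductions in [1] are

$$
-b_i-\dots-b_{i+n-1}=a_ia_{i+1}\cdots a_{i+n}. \tag{16}
$$

They close equations (7) on $b_0,\dots,b_n,a_1,\dots,a_n$ through the relations

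$$
a_0=-c\,(b_0+\dots+b_{n-1}),\qquad a_{n+1}=-c\,(b_1+\dots+b_n),\qquad c=\frac1{a_1\cdots a_n}. \tag{17}
$$

This makes $\mathbb C(b_0,\dots,b_n,a_1,\dots,a_n)$ a differential field generated by $S$ and $R$. We obtain a constraint $\Sigma_n$ of dimension $2n+1$, and $\Sigma_1$ is (2). The substitution $b_k=-q_{k,x}$, $a_k=e^{q_{k-1}-q_k}$ gives the second-order system of [1] for $n+1$ functions, numbered here $q_0,\dots,q_n$.

Put $P=b_0+\dots+b_n-c$ and

$$
\Lambda=\begin{pmatrix}z-b_0+c&-a_{n+1}\\1&c\end{pmatrix},\qquad T=\Lambda\,\ell_n\cdots\ell_1 .
$$

From (7) and (17) we get

$$
c_x=c(b_0-b_n)=a_{n+1}-a_0,\qquad (c-b_0)_x=a_{n+1}-a_1,
$$

$$
a_{n+1,x}=a_{n+1}(b_0-b_n-c)+ca_1.
$$

These are the entries of the equation $\Lambda_x=U_0\Lambda-\Lambda U_n$. Together with (14) they give $T_x=[U,T]$. Since $\det\Lambda=c(z-P)$ and $\det\ell_i=a_i$, we have

$$
\det T=z-P,\qquad \operatorname{tr}T=z^{n+1}-Pz^n-E_1z^{n-1}-\dots-E_n .
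$$

This defines first integrals $P,E_1,\dots,E_n$. Let $Z_n$ be the set of polynomials

$$
f=(z^{n+1}-Pz^n-E_1z^{n-1}-\dots-E_n)^2-4(z-P) \tag{18}
$$

with arbitrary complex values of $P,E_1,\dots,E_n$. The polynomial in the first bracket equals $(\sqrt f)_+$. Hence $Z_n$ is closed, irreducible of dimension $n+1$, and not split.

**Theorem 4.** *For every $n\ge1$ one has $\Sigma_n=J(Z_n)$. Thus $\Sigma_n$ is compatible with the whole hierarchy, and its flows are given by (15) with $g=n$.*

*With the momenta $p_k=P-b_k+c\,\delta_{k0}$, the system for $q_0,\dots,q_n$ is canonical, with Hamiltonian*

$$
H=\frac12\sum_{k=0}^np_k^2-\frac1{2n}\Big(\sum_{k=0}^np_k\Big)^2+\sum_{k=1}^ne^{q_{k-1}-q_k}-p_0e^{q_n-q_0}. \tag{19}
$$

*The $n+1$ integrals $P,\ E_1=H,\ E_2,\dots,E_n$ are functionally independent and in involution.*

*Proof.* The entries $T_{11}$ and $T_{21}$ are monic of degrees $n+1$ and $n$, and the other two entries have degree at most $n$. So the traceless part of $T$ belongs to $\mathcal M_n$, and its polynomial $f$ is (18).

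Here $\mathcal F=\mathbb C(P,E_1,\dots,E_n)$ has transcendence degree at most $n+1$. Lemma 3 gives $\operatorname{trdeg}(\mathcal K/\mathcal F)\le n$. As $\dim\Sigma_n=2n+1$, both bounds are attained. Hence the integrals are algebraically independent, and so functionally independent. Lemma 3 now gives $\Sigma_n=J(Z_n)$.

We have $\sum p_k=nP$, so the passage from velocities to momenta is invertible. Also $cp_0=-a_{n+1}$. Hamilton's equations for (19) therefore read

$$
q_{k,x}=-b_k,\qquad p_{0,x}=a_{n+1}-a_1,\qquad p_{k,x}=a_k-a_{k+1}\quad(1\le k\le n).
$$

Since $P_x=0$, these are the equations of the reduced system.

For the involution, put $s=z-P$ and $\Gamma_k=\mathrm{diag}(1,e^{q_k})$. Then, for $1\le k\le n$,

$$
L_k=\Gamma_k\ell_k\Gamma_{k-1}^{-1}=\begin{pmatrix}s+p_k&-e^{-q_k}\\e^{q_k}&0\end{pmatrix},\qquad
L_0=\Gamma_0\Lambda\Gamma_n^{-1}=\begin{pmatrix}s+p_0&p_0e^{-q_0}\\e^{q_0}&1\end{pmatrix}.
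$$

These are the local Lax matrices of the Toda chain [17] and of the discrete self-trapping model [18]. Now regard $s$ as a parameter. With $\{q_k,p_k\}=1$, each of these matrices has constant $L_{22}$ and satisfies

$$
\{L_{11},L_{12}\}=L_{12},\qquad \{L_{11},L_{21}\}=-L_{21},\qquad \{L_{12},L_{21}\}=-L_{22}.
$$

These relations are equivalent to Sklyanin's bracket

$$
\{L(s)\overset{\otimes}{,}L(s')\}=\Big[\frac{\Pi}{s-s'},\,L(s)\otimes L(s')\Big],
$$

where $\Pi$ permutes the two factors. Different $L_k$ depend on different canonical pairs, so by the Leibniz rule $L_0L_n\cdots L_1$ obeys the same bracket. Taking traces shows that the coefficients of

$$
\operatorname{tr}(L_0L_n\cdots L_1)=(s+P)^{n+1}-P(s+P)^n-\sum_{k=1}^nE_k(s+P)^{n-k}
$$

are in involution. The coefficient of $s^n$ is $nP$, so $P,E_1,\dots,E_n$ are polynomials in these coefficients and are in involution too. Finally, the coefficient of $s^{n-1}$ gives

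$$
\sum_{j<k}p_jp_k-\sum_{k=1}^na_k+cp_0=\tfrac12n(n-1)P^2-E_1,
$$

which is the equality $E_1=H$. ∎

For $n=1$ the integrals are

$$
P=2S+\frac{R_x}R-\frac1R,\qquad E=E_1=R-S^2-S\frac{R_x}R,
$$

as in [1]. Formula (15) gives the conjectured polynomials.

**Corollary.** *By virtue of (2), $\partial_lS=K_lS_x$ and $\partial_lR=K_lR_x$ for every $l\ge1$, where*

$$
\sum_{l\ge1}K_l(E,P)\,z^{-l-1}=\big((z^2-Pz-E)^2-4(z-P)\big)^{-1/2}.
$$

The values $K_1=1$, $K_2=P$ and $K_3=P^2+E$ agree with [1]. The next two are

$$
K_4=P^3+2PE+2,\qquad K_5=P^4+3P^2E+E^2+4P .
$$

**Remark 2.** The matrix $T$ represents the operator $\psi_i\mapsto\psi_{i+n+1}+\psi_{i+n}/(a_{i+1}\cdots a_{i+n})$ on the eigenfunctions of the Toda Lax operator. Constructing invariant constraints from commuting difference operators is the method of [9], which offers another route to the compatibility statement in Theorem 4.

## 4. Discussion

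In [1] one differential constraint was derived from a reduction of the Toda lattice. Theorem 3 shows that every autonomous algebraic constraint for the hierarchy arises from such a reduction, and it lists them all.

The hypotheses on the flows cannot be dropped. In Theorem 1 one cannot replace $t_2$ by $t_3$. The constraint $S=0$ reduces the third flow to the KdV equation and is not among the $I_k$.

In Theorem 2, compatibility with (1) alone is insufficient. The three-dimensional constraint $R_x=S_{xx}=0$ is compatible with (1), but on it $\partial_3S_{xx}=6S_x^3\ne0$. We have not classified the finite-dimensional constraints that are compatible with (1) but not with the whole hierarchy. By Theorems 1 and 3, they are the only autonomous algebraic constraints for (1) that remain to be described.
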